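\documentclass{amsproc}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gal}{^{\circ}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The Rank of Functional Galois Connections]{Sphere packings and the rank of Functional Galois Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

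\begin{abstract}
Let $B$ be a functional Galois connection between compact subsets of
$n$-dimensional manifolds, with a twisted semiconvex kernel. We find the
exact asymptotics of the largest number of values of $Bf$ that can be
prescribed independently in intervals of length $\eps$. It is the product
of $\eps^{-n/2}$, of the optimal sphere packing density (suitably
normalised), and of a volume given by a variational problem. For Moreau
conjugacies, we deduce a continuous analogue of the theorem of
Butkovi\v{c} and Hevery, which relates strongly regular submatrices to
optimal transport plans. We solve the variational problem for the
Legendre-Fenchel transform between arbitrary compact sets, and for the
Hopf-Lax operator of any closed Riemannian manifold.
\end{abstract}
\maketitle

\section{Introduction}
A {\em functional Galois connection} sends functions on a space $Y$ to
functions on a space $X$ by a formula
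\begin{equation}\label{e-B}
Bf(x)=\sup\set{b(x,y,f(y))}{y\in Y}\;,
\end{equation}
in which the kernel $b$ decreases in its last argument. The main examples
are the Moreau conjugacies, for which $b(x,y,\alpha)=\bar b(x,y)-\alpha$.
Up to a sign, these are the max-plus linear operators with kernel. They
include the Legendre-Fenchel transform and the Hopf-Lax operators of
optimal control.

Akian, Gaubert and Kolokoltsov~\cite{AGK05}, extending work of
Vorobyev~\cite{Vor} and Zimmermann~\cite{Zim}, showed that the equation
$Bf=g$ is governed by a covering of $X$ by inverse subdifferentials, and
that uniqueness of the solution corresponds to minimality of the covering.
For matrices, the theory goes further. Butkovi\v{c} and Hevery~\cite{BH}
proved that a real square matrix is {\em strongly regular}, meaning that
$Bf=g$ has a unique solution for some $g$, exactly when its optimal
assignment problem has a unique solution. The size of the largest strongly
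regular submatrix is the {\em tropical rank}, and it equals the dimension
of the image of $B$~\cite{DSS}. Since the assignment problem is the
discrete form of the Monge-Kantorovich problem, one is led to look for
infinite dimensional versions of the theorem of Butkovi\v{c} and Hevery.
This question was raised in~\cite{AGK09}, where countable spaces are
treated.

We treat here continuous spaces. The tropical rank is then usually
infinite and, as for a compact linear operator, one has to count the
degrees of freedom at a given resolution $\eps>0$:
\[
(\mathcal R):\quad
\begin{array}{l}
\text{Find the largest $N$ such that, for some $x_1,\dots,x_N\in X$, the}\\
\text{vectors $(Bf(x_1),\dots,Bf(x_N))$ fill a cube of side $\eps$.}
\end{array}
\]
We call this number the {\em $\eps$-rank}, $\rk_\eps B$. For a Moreau
conjugacy, it is the size of the largest square submatrix of $\bar b$
whose optimal assignment is unique with a gap $\eps$
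(Section~\ref{sec-reg}).

We solve Problem $(\mathcal R)$ asymptotically when $X$ and $Y$ are
compact subsets of $n$-dimensional manifolds and the kernel satisfies
twist and regularity conditions which are usual in optimal transport. To
every $g$ in the image of $B$ we attach a measurable Riemannian metric on
$X$, of volume $\cA(g)$. We show that the $\eps$-rank of the image near
$g$ behaves like $\kappa_n\cA(g)(2\eps)^{-n/2}$, where $\kappa_n$ is the
largest number of points per unit volume of a subset of $\R^n$ with
mutual distances at least $1$ (Section~\ref{sec-main}). For a Moreau
conjugacy, this gives a tropical analogue of Weyl's law,
\begin{equation}\label{e-weyl}
\lim_{\eps\to0}\,(2\eps)^{n/2}\rk_\eps B=\kappa_n\max_g\cA(g)\;.
\end{equation}
It also gives an analogue of the theorem of Butkovi\v{c} and Hevery
(Section~\ref{sec-moreau}). A probability measure on $X\times Y$ is a
limit of assignments of $N$ points with a gap of the largest possible
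order, $N^{-2/n}$, if, and only if, it is an optimal transport plan
between densities $\rho,\rho'$ such that
$\rho(x)\rho'(y)/|\det D^2_{xy}\bar b(x,y)|$ is essentially bounded. The
bound determines the best constant in the gap.

We derive in Section~\ref{sec-approx} a lower bound for the error of
max-plus approximation which holds for every choice of basis functions.
In Section~\ref{sec-ex} we compute the maximum in~\eqref{e-weyl} in two
cases. For the Legendre-Fenchel transform between any two compact subsets
of $\R^n$ of positive measure,
\[
\rk_\eps B\sim\kappa_n\sqrt{|X|\,|Y|}\;(2\eps)^{-n/2}\;,
\]
and the largest submatrices concentrate on the graph of the Brenier map.
For the kernel $-d(x,y)^2/2$ of a closed Riemannian manifold, whatever its
curvature,
\[
\rk_\eps B\sim\kappa_n\vol(X)\,(2\eps)^{-n/2}\;.
\]

The order $\eps^{-n/2}$ is that of the entropy of convex
functions~\cite{Bro}. The closest earlier results concern coverings
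rather than packings. Schneider~\cite{Sch} and Gruber~\cite{Gru} found the
asymptotics of the best polyhedral approximation of a fixed smooth convex
body. Gaubert, McEneaney and Qu~\cite{GMQ} carried these over to the
max-plus approximation of a fixed $C^2$ function by quadratics, and the
integral defining $\cA$ already appears there. Our lower bound is a local
construction of the same kind. The upper bound is different, because the
functions vary with $\eps$, are not smooth, and might concentrate on the
singular set of their limit. We control them with Minty's
parametrisation of monotone graphs~\cite{Min,AA}, which McCann, Pass and
Warren~\cite{MPW} applied to transport plans. For Moreau conjugacies,
$\cA(g)$ is, up to normalisation, the volume of the graph of a transport
map in the pseudo-metric of Kim and McCann~\cite{KM}. The fact that the
Brenier map maximises this volume is an instance of the calibration of
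Kim, McCann and Warren~\cite{KMW}.

\section{Strong Regularity and Rank}\label{sec-reg}
Throughout, $X$ and $Y$ are nonempty compact subsets of smooth manifolds
$\hat X$ and $\hat Y$ of dimension $n\geq1$. We require no regularity of
$X$ and $Y$. The kernel $b:\hat X\times\hat Y\times\R\to\R$ is continuous,
and $b(x,y,\cdot)$ is a decreasing bijection of $\R$, extended by
$b(x,y,\pm\infty)=\mp\infty$. Its inverse is denoted by
$b\gal(y,x,\cdot)$. We define $B$ by~\eqref{e-B}, and we set
\[
B\gal g(y)=\sup\set{b\gal(y,x,g(x))}{x\in X}\;.
\]
Then $Bf\leq g$ on $X$ if, and only if, $B\gal g\leq f$ on $Y$, and $g$
lies in the image of $B$ exactly when $BB\gal g=g$,
see~\cite[Section~2]{AGK05}.

Let $\sI$ be the set of bounded functions on $X$ in the image of $B$,
with the uniform distance. The kernels are uniformly continuous on compact
sets. Hence $B$ and $B\gal$ are continuous on bounded functions, and they
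send bounded sets to bounded equicontinuous sets. It follows that $\sI$ is
a closed subset of $C(X)$ and that its closed bounded subsets are compact.
It is also stable under finite maxima.

For $z=(y,\alpha)$ we write $\varphi_z=b(\cdot,y,\alpha)$. For a nonempty
compact set $Z\subset Y\times\R$, we define on $\hat X$
\[
h_Z=\max_{z\in Z}\varphi_z\;.
\]
We say that $z\in Z$ is {\em active} at $x$ if $\varphi_z(x)=h_Z(x)$. The
restriction of $h_Z$ to $X$ belongs to $\sI$. Conversely, every $g\in\sI$
is the restriction of $h_Z$ when $Z$ is the graph of $B\gal g$, and we
always extend $g$ to $\hat X$ in this way. Similarly, $B\gal g$ is
extended to $\hat Y$ by its defining formula.

\begin{definition}
The {\em $\eps$-rank} $\rk_\eps\sK$ of a nonempty set $\sK\subset\sI$ is
the supremum of the integers $N\geq0$ for which there exist
$x_1,\dots,x_N\in X$ such that $\set{(g(x_i))_{1\leq i\leq N}}{g\in\sK}$
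contains a cube $\prod_i[a_i-\eps,a_i]$. We set $\rk_\eps B=\rk_\eps\sI$.
\end{definition}

\begin{definition}
A finite family $\Sigma=(x_i,z_i)_{1\leq i\leq N}$, with $x_i\in X$ and
$z_i=(y_i,\alpha_i)\in Y\times\R$, is an {\em $\eps$-regular system} if
\begin{equation}\label{e-regular}
\varphi_{z_j}(x_i)\leq\varphi_{z_i}(x_i)-\eps\qquad\text{for all }i\neq j\;.
\end{equation}
A function $g$ {\em interpolates} $\Sigma$ if $g(x_i)=\varphi_{z_i}(x_i)$
for all $i$.
\end{definition}

In the language of~\cite{AGK05}, condition~\eqref{e-regular} says that the
covering of $\{x_1,\dots,x_N\}$ indexed by $y_1,\dots,y_N$ is minimal,
with a margin $\eps$. Note that $\max_i\varphi_{z_i}$ interpolates
$\Sigma$. The next proposition is a quantitative form of the theorem of
Butkovi\v{c} and Hevery. For matrices it is essentially known, see the
computations of inner radii in~\cite{Ser,AGQS}.

\begin{proposition}\label{prop-finite}
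Let $x_1,\dots,x_N\in X$, $a\in\R^N$ and $Q=\prod_i[a_i-\eps,a_i]$. The
following statements are equivalent:
\begin{enumerate}
\item every $c\in Q$ is of the form $(g(x_i))_i$ with $g\in\sI$;
\item there is an $\eps$-regular system $(x_i,z_i)_i$ with
$\varphi_{z_i}(x_i)=a_i$ for all $i$;
\item there are $y_1,\dots,y_N\in Y$ such that, for all $c$ in the
interior of $Q$, the equations $\max_jb(x_i,y_j,\beta_j)=c_i$,
$1\leq i\leq N$, have a unique solution $\beta\in\R^N$.
\end{enumerate}
When $B$ is a Moreau conjugacy, pairs $(x_i,y_i)_i$ can be completed to an
$\eps$-regular system if, and only if, every permutation $\sigma$
satisfies
\begin{equation}\label{e-gap}
\sum_i\bar b(x_i,y_{\sigma(i)})\leq\sum_i\bar b(x_i,y_i)
-\eps\,\#\set{i}{\sigma(i)\neq i}\;.
\end{equation}
\end{proposition}
When~\eqref{e-gap} holds, we call $(x_i,y_i)_i$ an {\em assignment with
gap $\eps$}.
\begin{proof}
(1)$\Rightarrow$(2). Let $g_j\in\sI$ take the value $a_j$ at $x_j$, and
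the value $a_i-\eps$ at $x_i$ for $i\neq j$. Choose $z_j$ in the graph of
$B\gal g_j$, active at $x_j$.

(2)$\Rightarrow$(3). For $c\in Q$, set
\begin{equation}\label{e-beta}
\beta_j=b\gal(y_j,x_j,c_j)\geq\alpha_j\;.
\end{equation}
Then $b(x_i,y_j,\beta_j)\leq a_i-\eps\leq c_i$ for $i\neq j$, so $\beta$
is a solution. Any solution $\beta'$ satisfies $\beta'\geq\beta$. If
$c_i>a_i-\eps$, only the term $j=i$ can reach $c_i$, so that
$\beta'_i=\beta_i$.

(3)$\Rightarrow$(1). The assertion holds in the interior of $Q$. Moreover,
$c$ is of the required form exactly when $Bf_c(x_i)=c_i$ for all $i$,
where $f_c=\max_ib\gal(\cdot,x_i,c_i)$. This is a closed condition on $c$.

For a Moreau conjugacy, \eqref{e-regular} reads
$\alpha_i-\alpha_j\leq\bar b(x_i,y_i)-\bar b(x_i,y_j)-\eps$. Such
inequalities are solvable exactly when the right-hand sides have a
nonnegative sum along every circuit, which is~\eqref{e-gap}.
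\end{proof}

A subset of $\R^n$ is {\em $r$-separated} if its points are at mutual
distances at least $r$. The following example shows why packings appear.

\begin{example}\label{ex-convex}
Let $X=Y\subset\R^n$ be compact and convex, and $\bar b(x,y)=\ip xy$. Then
$\rk_\eps B$ is the largest cardinality of a $\sqrt{2\eps}$-separated
subset of $X$. Indeed, such a subset gives an $\eps$-regular system, with
$y_i=x_i$ and $\alpha_i=|x_i|^2/2$. Conversely, \eqref{e-gap} implies that
$\ip{x_i-x_j}{y_i-y_j}\geq2\eps$ for $i\neq j$. Since
$|v+w|^2\geq4\ip vw$, the midpoints $(x_i+y_i)/2$ are
$\sqrt{2\eps}$-separated.
\end{example}

Let $P(R)$ be the largest cardinality of a $1$-separated subset of
$[0,R]^n$, and let $\kappa_n=\lim_{R\to\infty}P(R)/R^n$. This is the
optimal sphere packing density divided by the volume of a ball of diameter
$1$. One has $\kappa_1=1$, $\kappa_2=2/\sqrt3$,
$\kappa_3=\sqrt2$~\cite{Hal}, $\kappa_8=16$~\cite{Via} and
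$\kappa_{24}=2^{24}$~\cite{CKMRV}. We denote by $|K|$ the Lebesgue measure
of $K$. The next lemma is standard.

\begin{lemma}\label{lem-pack}
Let $K\subset\R^n$ be compact.
\begin{enumerate}
\item If $r_k\to0$, if $S_k$ is $r_k$-separated, and if every
neighbourhood of $K$ contains $S_k$ for $k$ large, then
$\limsup_kr_k^n\,\#S_k\leq\kappa_n|K|$.
\item For all $r>0$, $K$ has an $r$-separated subset with at least
$\kappa_nr^{-n}|K|$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), cover a neighbourhood of $K$ by finitely many cubes of total
volume close to $|K|$. For (2), repeat an optimal subset of $[0,R]^n$ with
period $R+1$, dilate by $r$, and translate at random. The mean number of
points in $K$ is $r^{-n}|K|P(R)/(R+1)^n$, and $R$ is arbitrary.
\end{proof}

\section{Asymptotics of the Rank}\label{sec-main}
\subsection{Statement of the Results}
We make from now on the following assumptions.
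\begin{itemize}
\item[(A1)] For every compact set $Z\subset Y\times\R$, the functions
$\varphi_z$, $z\in Z$, are locally uniformly semiconvex: near each point
of $\hat X$, there are a chart and a constant $\Lambda$ for which all the
functions $\varphi_z+\Lambda|\cdot|^2/2$ are convex. The symmetric
property holds for $b\gal$.
\item[(A2)] If $z,z'\in Y\times\R$, and if $\varphi_z$ and $\varphi_{z'}$
are differentiable at a point of $X$ with the same value and the same
differential, then $z=z'$. The symmetric property holds for $b\gal$.
\item[(A3)] If $z\in Y\times\R$ and if a $C^2$ function touches
$\varphi_z$ from above, locally, at $x\in X$, then $b$ is of class $C^2$
near $(x,z)$.
\end{itemize}
Assumption (A2) is the twist condition, in the form used for generated
Jacobian equations~\cite{Tru}. Assumptions (A1) and (A3) hold whenever $b$
and $b\gal$ are $C^2$. They are stated so as to allow a cut locus.

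By Alexandrov's theorem, a semiconvex function has a second order Taylor
expansion at almost every point. At such a point, which we call an
{\em Alexandrov point}, its subdifferential is a singleton and is
differentiable~\cite[Theorem~14.25]{Vil}.

\begin{lemma}\label{lem-contact}
Let $Z\subset Y\times\R$ be compact and nonempty. At every Alexandrov
point $x\in X$ of $h_Z$, there is a unique active element $z(x)\in Z$, the
kernel $b$ is $C^2$ near $(x,z(x))$, and
\[
M(x)=D^2(h_Z-\varphi_{z(x)})(x)
\]
is a nonnegative quadratic form on the tangent space. The map $z(\cdot)$
is continuous on the set of these points. If $h_Z=h_{Z'}$ on a Borel
subset of $X$, then $Z$ and $Z'$ give the same $z(x)$ and $M(x)$ almost
everywhere on this subset.
\end{lemma}
\begin{proof}
If $z$ is active at $x$, then $\varphi_z\leq h_Z$ is touched from above at
$x$ by a paraboloid. By (A3), $b$ is $C^2$ near $(x,z)$. Since
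$h_Z-\varphi_z$ has a minimum at $x$, its differential vanishes, and its
Hessian is intrinsic and nonnegative. Uniqueness follows from (A2), and
continuity follows from uniqueness and compactness. Finally, consider a
density point of the given subset which is an Alexandrov point of $h_Z$
and $h_{Z'}$. The two Taylor polynomials coincide there, so (A2) gives the
last assertion.
\end{proof}

For $g\in\sI$, we apply the lemma to the graph of $B\gal g$, and we write
\[
z_g(x)=\bigl(T_g(x),B\gal g(T_g(x))\bigr)\qquad\text{and}\qquad M_g(x)
\]
for the resulting maps. Thus $\{T_g(x)\}$ is the subdifferential
$\partial\gal g(x)$ of~\cite{AGK05}. The measure $\sqrt{\det M_g}\,dx$
does not depend on the chart. We set
\[
\cA(g)=\int_X\sqrt{\det M_g(x)}\,dx\;,\qquad
m_g=(\id,T_g)_\#\bigl(\sqrt{\det M_g}\,dx\bigr)\;,
\]
so that $m_g$ is a measure of mass $\cA(g)$ on $X\times Y$. This mass is
finite by Lemma~\ref{lem-convex} below, since
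$0\leq M_g\leq D^2g+\Lambda I$ locally. To an $\eps$-regular system
$\Sigma$ we associate the measure
\[
\gamma(\Sigma,\eps)=(2\eps)^{n/2}\sum_i\delta_{(x_i,y_i)}\;.
\]
Limits of measures are always weak limits. The first theorem describes all
the limits of regular systems.

\begin{theorem}\label{th-limits}
Let $g\in\sI$.
\begin{enumerate}
\item Let $\eps_k\to0$, let $g_k\to g$ in $\sI$, and let $\Sigma_k$ be an
$\eps_k$-regular system interpolated by $g_k$. Then the measures
$\gamma(\Sigma_k,\eps_k)$ have bounded masses, and each of their limit
points $\gamma$ satisfies $\gamma\leq\kappa_nm_g$.
\item Conversely, let $0\leq\gamma\leq\kappa_nm_g$. Then there are
$\eps$-regular systems $\Sigma_\eps$, made of points $(x,z_g(x))$, such
that $\gamma(\Sigma_\eps,\eps)\to\gamma$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

The asymptotics of the rank then takes the form of a large deviation
principle.

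\begin{theorem}\label{th-rank}
The map $\cA$ is upper semicontinuous on $\sI$. For every nonempty closed
bounded set $\sK\subset\sI$ and every nonempty open subset $\sU$ of $\sI$,
\begin{align}
\limsup_{\eps\to0}\,(2\eps)^{n/2}\rk_\eps\sK
&\leq\kappa_n\max_{g\in\sK}\cA(g)\;,\label{e-up}\\
\liminf_{\eps\to0}\,(2\eps)^{n/2}\rk_\eps\sU
&\geq\kappa_n\sup_{g\in\sU}\cA(g)\;.\label{e-low}
\end{align}
\end{theorem}

\subsection{A Packing Estimate for Convex Functions}
The upper bounds rest on a local and affine invariant version of
Example~\ref{ex-convex}.

\begin{lemma}\label{lem-convex}
Let $u_k$ be convex functions on an open convex set $O\subset\R^n$,
converging locally uniformly to $u$. Let $0<r_k\to0$, and let $S_k$ be a
finite set of pairs $(x,p)$, with $p\in\partial u_k(x)$, any two of which
satisfy
\[
\ip{x-x'}{p-p'}\geq r_k^2\;.
\]
Then, for every compact set $K\subset O$,
\[
\limsup_k\,r_k^n\,\#\set{(x,p)\in S_k}{x\in K}
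\leq\kappa_n\int_K\sqrt{\det D^2u}\,dx<\infty\;.
\]
\end{lemma}
\begin{proof}
We discard the pairs with $x\notin K$. Let $C\subset O$ be a compact
convex neighbourhood of $K$, and let $L$ be a common Lipschitz constant of
the $u_k$ on $C$. Replace $u_k$ by
$\min_{x'\in C}(u_k(x')+L|\cdot-x'|)$, and $u$ likewise. This changes
nothing on $C$, so we may assume that the functions are convex and
$L$-Lipschitz on $\R^n$ and converge uniformly.

The resolvents $R_k=(\id+\partial u_k)^{-1}$ are nonexpansive and converge
uniformly to $R=(\id+\partial u)^{-1}$, which is the gradient of a convex
function. Where it exists, $P=DR$ is therefore symmetric, with
$0\leq P\leq I$. A pair $(x,p)\in S_k$ is recovered from $w=x+p$ by
$x=R_k(w)$. For a symmetric positive definite matrix $A$, set
\[
\Phi_k=AR_k+A^{-1}(\id-R_k)\;,\qquad\Phi=AR+A^{-1}(\id-R)\;.
\]
Two distinct elements of $S_k$ satisfy
\begin{equation}\label{e-minty}
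|\Phi_k(w)-\Phi_k(w')|^2=|A(x-x')+A^{-1}(p-p')|^2
\geq4\ip{x-x'}{p-p'}\geq4r_k^2\;.
\end{equation}

Let $\nu_k=r_k^n\sum_{(x,p)\in S_k}\delta_{x+p}$. These measures are
carried by a fixed compact set. Their masses are bounded,
by~\eqref{e-minty} with $A=I$. Take a subsequence which realises the upper
limit and along which $\nu_k\to\nu$. Then $\nu$ is carried by $R^{-1}(K)$,
and we have to bound its mass. By~\eqref{e-minty} and
Lemma~\ref{lem-pack}, every open ball $U$ satisfies
\begin{equation}\label{e-ball}
\nu(U)\leq\liminf_k\nu_k(U)\leq2^{-n}\kappa_n\,|\Phi(\overline U)|\;,
\end{equation}
and this holds for all $A$. Taking $A=I$ shows that $\nu$ has a bounded
density $\theta$.

Let $w$ be a Lebesgue point of $\theta$ at which $R$ is differentiable.
If $U$ has centre $w$ and radius $r$, then $\Phi(\overline U)$ lies within
$o(r)$ of the image of $U$ by the affine map tangent to $\Phi$ at $w$.
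So~\eqref{e-ball} gives
\[
\theta(w)\leq2^{-n}\kappa_n\,\bigl|\det\bigl(AP+A^{-1}(I-P)\bigr)\bigr|\;.
\]
Take $A$ diagonal in an orthonormal eigenbasis of $P$. Since
$\inf_{a>0}(a\lambda+(1-\lambda)/a)=2\sqrt{\lambda(1-\lambda)}$ for
$0\leq\lambda\leq1$, we obtain
\begin{equation}\label{e-density}
\theta\leq\kappa_n\sqrt{\det P\,\det(I-P)}\qquad\text{almost everywhere.}
\end{equation}

The square root vanishes where $\det P=0$, and it equals
$\det P\sqrt{\det(P^{-1}-I)}$ elsewhere. If $x$ is an Alexandrov point of
$u$, then $R^{-1}(x)$ is the single point $x+\nabla u(x)$, and $R$ is
differentiable there with $P=(I+D^2u(x))^{-1}$. The area formula for the
Lipschitz map $R$ \cite[3.2.5]{Fed} thus gives
\[
\int_{R^{-1}(K)}\sqrt{\det P\,\det(I-P)}\,dw=\int_K\sqrt{\det D^2u}\,dx\;.
\]
The left-hand side is finite because $R^{-1}(K)$ is bounded. Together
with~\eqref{e-density}, this proves the lemma.
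\end{proof}

\subsection{Proofs of Theorems~\ref{th-limits} and~\ref{th-rank}}

\begin{proof}[Proof of Assertion (1) of Theorem~\ref{th-limits}]
We may assume that the $\Sigma_k$ are nonempty. Let $Z_k$ be the set of
the $z_i$ occurring in $\Sigma_k$. Since
$\alpha_i=b\gal(y_i,x_i,g_k(x_i))$, the sets $Z_k$ lie in a fixed compact
set. It is therefore enough to argue along a subsequence for which $Z_k$
converges in the Hausdorff distance to a compact set $Z$. Then
$h_k=h_{Z_k}$ converges locally uniformly to $h=h_Z$.
By~\eqref{e-regular}, $z_i$ is active for $h_k$ at $x_i$. Let $\mu_k$ be
the first marginal of $\gamma(\Sigma_k,\eps_k)$.

Let $O$ be an open ball in a chart, let $H$ be a symmetric matrix, and let
$q(x)=\ip{Hx}{x}/2$. Call $(O,H)$ {\em admissible} if, for $k$ large,
$\varphi_z+q$ is convex on $O$ whenever $z\in Z_k$ is active somewhere in
$O$. In that case $u_k=h_k+q$ is convex on $O$. For $x_i\in O$, choose a
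subgradient $p_i$ of $\varphi_{z_i}+q$ at $x_i$. Then
$p_i\in\partial u_k(x_i)$ and, for $x_j\in O$ with $j\neq i$,
\[
u_k(x_j)\geq\varphi_{z_i}(x_j)+q(x_j)+\eps_k
\geq u_k(x_i)+\ip{p_i}{x_j-x_i}+\eps_k\;.
\]
Adding the symmetric inequality gives
$\ip{x_i-x_j}{p_i-p_j}\geq2\eps_k$. By Lemma~\ref{lem-convex},
\begin{equation}\label{e-adm}
\limsup_k\mu_k(K)\leq\kappa_n\int_K\sqrt{\det(D^2h+H)}\,dx
\qquad\text{for all compact }K\subset O\;.
\end{equation}

By (A1), $X$ is covered by the interiors of finitely many compact sets
$K\subset O$ with $(O,\Lambda I)$ admissible. So the masses are bounded.
Assume now that $\gamma(\Sigma_k,\eps_k)\to\gamma$, and let $\mu$ be the
first marginal of $\gamma$. Applying~\eqref{e-adm} to compact
neighbourhoods of a given compact set, we get
\begin{equation}\label{e-adm2}
\mu\leq\kappa_n\sqrt{\det(D^2h+H)}\,dx\quad\text{on }O\;,
\qquad\text{for every admissible }(O,H)\;.
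\end{equation}
In particular, $\mu$ has a density $\rho$.

We work in one of these finitely many charts. Almost every $x_0\in X$ is
an Alexandrov point of $h$ at which $\rho$ and $D^2h$ are approximately
continuous. Let $z_0$ be the unique element of $Z$ active at such a point
$x_0$. Let $\eta>0$ and $H=\eta I-D^2\varphi_{z_0}(x_0)$. Since $b$ is
$C^2$ near $(x_0,z_0)$, there are a ball $O$ centred at $x_0$ and an open
neighbourhood $W$ of $z_0$ such that $\varphi_z+q$ is convex on $O$ for
all $z\in W$.

If $O$ is small enough and $k$ is large, every $z\in Z_k$ which is active
in $O$ belongs to $W$. Otherwise, passing to the limit would give an
element of $Z\setminus W$ active at $x_0$. So $(O,H)$ is admissible.
By~\eqref{e-adm2} and approximate continuity,
$\rho(x_0)\leq\kappa_n\sqrt{\det(M(x_0)+\eta I)}$, where $M$ is the form
attached to $Z$ by Lemma~\ref{lem-contact}. Letting $\eta\to0$, we find
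that $\mu\leq\kappa_n\sqrt{\det M}\,dx$.

If $(x,y)$ lies in the support of $\gamma$, then some $(y,\alpha)\in Z$ is
active at $x$. Moreover $h(x)=g(x)$, because $h_k$ and $g_k$ agree at the
points $x_i$. By Lemma~\ref{lem-contact}, $y=T_g(x)$ and $M(x)=M_g(x)$ for
$\gamma$-almost all $(x,y)$. Hence $\gamma\leq\kappa_nm_g$.
\end{proof}

For the converse, fix $g\in\sI$. Let $E$ be the set of Alexandrov points
$x\in X$ of $g$ at which $M_g(x)$ is positive definite. The function
\[
D(x,x')=g(x')-\varphi_{z_g(x)}(x')
\]
is nonnegative and continuous on $E\times X$.

\begin{lemma}\label{lem-pieces}
Let $0<\eta<1$. After removing a null set from $E$, the following holds.
\begin{enumerate}
\item $E$ is a countable disjoint union of measurable sets $E_l$, each
contained in a chart, and there are positive definite matrices $M_l$ such
that, for all $x,x'\in E_l$,
\[
\det M_l\geq(1-\eta)^2\det M_g(x)\;,\qquad
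D(x,x')\geq\tfrac12\ip{M_l(x'-x)}{x'-x}\;.
\]
\item The restriction of $T_g$ to each $E_l$ has a Lipschitz inverse.
\item $D(x,x')>0$ for all $x\in E$ and $x'\in X\setminus\{x\}$. In
particular, $T_g$ is injective on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in E$, choose a chart in a countable atlas, and a rational matrix
$M'$ with $0<M'<M_g(x)$ and $\det M'\geq(1-\eta)^2\det M_g(x)$. By the
Taylor expansion at $x$, there is an integer $m$ such that
$D(x,x')\geq\frac12\ip{M'(x'-x)}{x'-x}$ whenever $|x'-x|\leq1/m$. There
are countably many possible choices, and each is valid on a measurable set
of points $x$. Making these sets disjoint and cutting them into pieces of
diameter at most $1/m$ gives (1).

Let $x,x'\in E_l$ be close to a given point of $E_l$, and write
$z=z_g(x)$, $z'=z_g(x')$. The map $z_g$ is continuous and $b$ is $C^2$
near its graph. Moreover $f=B\gal g$ is locally Lipschitz, by (A1). Hence,
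for some positive constants $c,C,C'$,
\begin{align*}
c|x-x'|^2&\leq D(x,x')+D(x',x)
=(\varphi_{z'}-\varphi_z)(x')-(\varphi_{z'}-\varphi_z)(x)\\
&\leq C|z-z'|\,|x-x'|\leq C'|T_g(x)-T_g(x')|\,|x-x'|\;.
\end{align*}
A further countable subdivision gives (2).

By (2), the points $x\in E$ for which $f$ is not differentiable at
$y=T_g(x)$ form a null set, which we remove. Suppose that $D(x,x')=0$.
Then the semiconvex functions $b\gal(\cdot,x,g(x))$ and
$b\gal(\cdot,x',g(x'))$ both lie below $f$ and touch it at $y$. They are
therefore differentiable at $y$, with the same differential as $f$. By
(A2), $x=x'$.
\end{proof}

\begin{proof}[Proof of Assertion (2) of Theorem~\ref{th-limits}]
Fix $0<\eta<1$. With the notation of Lemma~\ref{lem-pieces}, choose
finitely many compact sets $K_l\subset E_l$ such that
\[
\sum_l\int_{K_l}\sqrt{\det M_g}\,dx\geq\cA(g)-\eta\;.
\]
By part (3) of that lemma and compactness, there is $\eps_0>0$ such that
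$D\geq\eps_0$ on $K_l\times K_{l'}$ for all $l\neq l'$. Let
$\eps\leq\eps_0$. By Lemma~\ref{lem-pack}, $K_l$ has a subset which is
$\sqrt{2\eps}$-separated for the Euclidean norm defined by $M_l$, with at
least $\kappa_n(2\eps)^{-n/2}|K_l|\sqrt{\det M_l}$ points.

Let $x_1,\dots,x_N$ be all these points. Then $D(x_j,x_i)\geq\eps$ for
$i\neq j$, which means that the system $(x_i,z_g(x_i))_i$ is
$\eps$-regular. Moreover,
\[
(2\eps)^{n/2}N\geq\kappa_n(1-\eta)(\cA(g)-\eta)\;.
\]
Letting $\eta$ tend to $0$ slowly with $\eps$, we obtain systems
$\Sigma_\eps$, interpolated by $g$, such that the lower limit of the mass
of $\gamma(\Sigma_\eps,\eps)$ is at least $\kappa_n\cA(g)$. By Assertion
(1), $\gamma(\Sigma_\eps,\eps)\to\kappa_nm_g$.

Let now $0\leq\gamma\leq\kappa_nm_g$. Partition $X\times Y$ into finitely
many small cells with $m_g$-null boundaries. In each cell $C$ with
$m_g(C)>0$, keep a proportion $\gamma(C)/(\kappa_nm_g(C))$ of the points
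of $\Sigma_\eps$, up to rounding. A subfamily of an $\eps$-regular system
is $\eps$-regular, so it remains to let the mesh tend to $0$ slowly with
$\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rank}]
Let $g_k\to g$ in $\sI$. By Theorem~\ref{th-limits}(2), there are
$\eps_k\to0$ and $\eps_k$-regular systems, interpolated by $g_k$, whose
measures have masses at least $\kappa_n\cA(g_k)-1/k$. Then
Theorem~\ref{th-limits}(1) gives $\limsup_k\cA(g_k)\leq\cA(g)$. In
particular, $\cA$ attains its maximum on the compact set $\sK$.

Suppose that $\eps_k\to0$ and that $\sK$ fills a cube
$\prod_i[a_i-\eps_k,a_i]$ of dimension $N_k$. Let $g_k\in\sK$ take the
values $a_i$. By Proposition~\ref{prop-finite}, $g_k$ interpolates an
$\eps_k$-regular system of size $N_k$. Every subsequence of $(g_k)$ has a
limit point in $\sK$, so~\eqref{e-up} follows from
Theorem~\ref{th-limits}(1).

Let $g\in\sU$, and let $\Sigma_\eps$ be given by
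Theorem~\ref{th-limits}(2) with $\gamma=\kappa_nm_g$. For
$c\in\prod_i[g(x_i)-\eps,g(x_i)]$, define $\beta$ by~\eqref{e-beta}, and
set
\[
g_c=\max\Bigl(BB\gal(g-\eps),\ \max_jb(\cdot,y_j,\beta_j)\Bigr)\in\sI\;.
\]
Since $BB\gal(g-\eps)\leq g-\eps$, we have $g_c(x_i)=c_i$ for all $i$.
Also $BB\gal(g-\eps)\leq g_c\leq g$, and $BB\gal(g-\eps)\to g$ uniformly.
So all the $g_c$ belong to $\sU$ when $\eps$ is small, which
proves~\eqref{e-low}.
\end{proof}

\section{Strong Regularity and Mass Transfer}\label{sec-moreau}
\subsection{Statement of the Results}
In the rest of the paper, $B$ is a Moreau conjugacy with kernel $\bar b$,
satisfying (A1--A3). A probability measure on $X\times Y$ is an
{\em optimal plan} if it maximises the integral of $\bar b$ among the
probability measures with the same marginals. The {\em empirical measure}
of an assignment $(x_i,y_i)_{1\leq i\leq N}$ is
$N^{-1}\sum_i\delta_{(x_i,y_i)}$.

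\begin{theorem}\label{th-BH}
Let $\gamma$ be a probability measure on $X\times Y$, and let $s>0$. The
following statements are equivalent:
\begin{enumerate}
\item $\gamma$ is the limit of the empirical measures of assignments of
size $N_k$ with gap $\eps_k$, where $\eps_k\to0$ and
$N_k(2\eps_k)^{n/2}\to s$;
\item $\gamma$ is an optimal plan, its marginals have densities $\rho$ and
$\rho'$, and
\begin{equation}\label{e-BH}
s^2\rho(x)\rho'(y)\leq\kappa_n^2\,|\det D^2_{xy}\bar b(x,y)|
\qquad\text{for $\gamma$-almost all }(x,y)\;.
\end{equation}
\end{enumerate}
\end{theorem}

Condition~\eqref{e-BH} does not depend on the charts. The proof shows that
$\bar b$ is $C^2$ near $\gamma$-almost every point, as soon as $\gamma$ is
optimal and its first marginal has a density.

\begin{theorem}\label{th-weyl}
The maximum $V(B)=\max_{g\in\sI}\cA(g)$ is attained, and
\[
\lim_{\eps\to0}\,(2\eps)^{n/2}\rk_\eps B=\kappa_nV(B)\;.
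\]
Assume that $V(B)>0$, and consider assignments with gap $\eps$ and size
$(1-o(1))\rk_\eps B$. Then every limit point of their empirical measures,
as $\eps\to0$, is an optimal plan $m_g/V(B)$ with $\cA(g)=V(B)$.
\end{theorem}

\subsection{Proofs of the Results}
The set $\sI$ is invariant under the addition of constants, and so are
$\cA(g)$ and $m_g$. Moreover, the oscillations of the elements of $\sI$
are uniformly bounded. Hence, given assignments with gaps $\eps_k\to0$, we
can complete them to regular systems $\Sigma_k$ whose interpolants
$\max_i\varphi_{z_i}$ stay in a compact subset of $\sI$. So
Theorem~\ref{th-limits} has the following consequence:
\begin{itemize}
\item[$(*)$] for assignments with gaps $\eps_k\to0$, the measures
$(2\eps_k)^{n/2}\sum_i\delta_{(x_i,y_i)}$ have bounded masses, and their
possible limits are exactly the nonnegative measures which are bounded by
$\kappa_nm_g$ for some $g\in\sI$.
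\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th-weyl}]
The maximum is attained because $\cA$ is upper semicontinuous and $\sI$ is
compact modulo constants. By Proposition~\ref{prop-finite}, $\rk_\eps B$
is the largest size of an assignment with gap $\eps$. So the upper bound
follows from $(*)$, and the lower bound from~\eqref{e-low}. For
assignments of size $(1-o(1))\rk_\eps B$, a limit measure in $(*)$ has
mass $\kappa_nV(B)$ and is bounded by some $\kappa_nm_g$. It must then be
equal to $\kappa_nm_g$, and $\cA(g)=V(B)$. Finally,
$g(x)+B\gal g(y)\geq\bar b(x,y)$ on $X\times Y$, with equality
$m_g$-almost everywhere. So every probability measure which is absolutely
continuous with respect to $m_g$ is an optimal plan.
\end{proof}

\begin{lemma}\label{lem-jacobian}
Let $g\in\sI$, let $E$ be as in Lemma~\ref{lem-pieces}, and let
$\mu=\rho\,dx$ be concentrated on $E$. Then $(T_g)_\#\mu$ has a density
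$\rho'$, and for $\mu$-almost all $x$,
\begin{equation}\label{e-jac}
\rho'(T_g(x))\det M_g(x)=\rho(x)\,|\det D^2_{xy}\bar b(x,T_g(x))|>0\;.
\end{equation}
\end{lemma}
\begin{proof}
On $E_l$, $T_g$ is the inverse of a Lipschitz map, which we extend to
$\R^n$ in charts. The set where this extension has no invertible
differential has a null image, by the area formula. Since $T_g$ is
continuous, its restriction to $E_l$ is differentiable almost everywhere,
with invertible differential. We differentiate the identity
$\nabla g(x)=\nabla_x\bar b(x,T_g(x))$ at a density point of $E_l$, and we
get
\begin{equation}\label{e-MT}
M_g(x)=D^2_{xy}\bar b(x,T_g(x))\,DT_g(x)\;.
\end{equation}
Since $T_g$ is injective on $E$, the area formula for the inverse maps
shows that $(T_g)_\#\mu$ has a density, given by
$\rho'(T_g(x))=\rho(x)/|\det DT_g(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-BH}]
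By $(*)$, statement (1) holds exactly when $s\gamma\leq\kappa_nm_g$ for
some $g\in\sI$, that is, when
\begin{equation}\label{e-crit}
\gamma=(\id,T_g)_\#(\rho\,dx)\qquad\text{and}\qquad
s\rho\leq\kappa_n\sqrt{\det M_g}\;.
\end{equation}
In that case $\gamma$ is optimal and $\rho\,dx$ is concentrated on $E$. So
Lemma~\ref{lem-jacobian} applies, and~\eqref{e-jac} turns the inequality
in~\eqref{e-crit} into~\eqref{e-BH}.

Conversely, assume (2). By Kantorovich duality~\cite[Theorem~5.10]{Vil},
there is $g\in\sI$ such that $g(x)+B\gal g(y)=\bar b(x,y)$ holds
$\gamma$-almost everywhere. By Lemma~\ref{lem-contact},
$\gamma=(\id,T_g)_\#\mu$ with $\mu=\rho\,dx$, and $\bar b$ is $C^2$ near
$\gamma$-almost every point.

Since $\rho(x)\rho'(y)>0$ for $\gamma$-almost all $(x,y)$,
\eqref{e-BH} shows that the matrix $D^2_{xy}\bar b(x,T_g(x))$ is
invertible for $\mu$-almost all $x$. At such a point, the implicit
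function theorem shows that $T_g$ is differentiable along the set of
Alexandrov points in $X$, and that~\eqref{e-MT} holds. By the area
formula, those of these points where $\det M_g=0$ have a null image under
$T_g$. They form a $\mu$-null set, because $(T_g)_\#\mu$ has a density.
So $\mu$ is concentrated on $E$, and~\eqref{e-jac} and~\eqref{e-BH}
give~\eqref{e-crit}.
\end{proof}

\section{Approximation Issues}\label{sec-approx}
Max-plus numerical methods approximate a function $g\in\sI$ by a
combination $\max_{1\leq l\leq k}(\lambda_l+w_l)$ of basis functions
$w_l:X\to\R\cup\{-\infty\}$. In~\cite{GMQ}, the error is shown to be at
least of order $k^{-2/n}$ when the $w_l$ are quadratic with a common
Hessian and $g$ is smooth and nondegenerate. The rank gives a worst case
bound which holds for any basis fixed in advance. Let
\[
d_k(B)=\inf_{w_1,\dots,w_k}\ \sup_{g\in\sI}\ \inf_\lambda\
\Bigl\|g-\max_l(\lambda_l+w_l)\Bigr\|_\infty\;.
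\]

\begin{proposition}\label{prop-width}
If $\rk_\eps B>k$, then $d_k(B)\geq\eps/2$. Hence
\[
\liminf_{k\to\infty}k^{2/n}d_k(B)\geq\tfrac14\bigl(\kappa_nV(B)\bigr)^{2/n}\;.
\]
\end{proposition}
\begin{proof}
Take an $\eps$-regular system of size $k+1$. Suppose that each
$\varphi_{z_i}$ is within $\eta$ of some
$\psi_i=\max_l(\lambda_{il}+w_l)$ on $X$. There are $i\neq j$ such that
the maxima defining $\psi_i(x_i)$ and $\psi_j(x_j)$ are attained at the
same index $l$. Then
$\psi_i(x_i)+\psi_j(x_j)\leq\psi_i(x_j)+\psi_j(x_i)$,
and~\eqref{e-regular} gives $2\eps\leq4\eta$. The second assertion follows
from Theorem~\ref{th-weyl}.
\end{proof}

\begin{remark}
In Example~\ref{ex-convex}, this bound is sharp up to a factor $4$, in
every dimension. Indeed, let $v_1,\dots,v_k$ be a largest
$\sqrt{2\eps}$-separated subset of $X$, so that $k=\rk_\eps B$. The kernel
$\ip xy-2\min_l|\frac{x+y}2-v_l|^2+2\eps$ is within $2\eps$ of $\ip xy$,
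and its columns are combinations of the $k$ functions
$2\ip x{v_l}-|x|^2/2$. So $d_k(B)\leq2\eps$.
\end{remark}

\section{Two Examples of Moreau Conjugacies}\label{sec-ex}
\subsection{The Legendre-Fenchel Transform}
Let $X,Y\subset\R^n$ be compact sets of positive measure, and let
$\bar b(x,y)=\ip xy$. Assumptions (A1--A3) clearly hold, $T_g=\nabla g$
and $M_g=D^2g$. By Brenier's theorem~\cite{Bre}, there is a unique optimal
plan $\gamma^*$ between the uniform probability measures on $X$ and $Y$,
and it is carried by the graph of $\nabla g^*$ for some $g^*\in\sI$.

\begin{theorem}\label{th-legendre}
We have $\rk_\eps B\sim\kappa_n\sqrt{|X|\,|Y|}\,(2\eps)^{-n/2}$. The
empirical measures of assignments with gap $\eps$ and size
$(1-o(1))\rk_\eps B$ converge to $\gamma^*$.
\end{theorem}
\begin{proof}
Let $g\in\sI$. By Lemma~\ref{lem-jacobian}, the image of the measure
$\det D^2g\,dx$ on $X$ under $\nabla g$ is at most the Lebesgue measure on
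$Y$. By the Cauchy-Schwarz inequality,
\[
\cA(g)^2\leq|X|\int_X\det D^2g\,dx\leq|X|\,|Y|\;.
\]
If equality holds throughout, then $\det D^2g=|Y|/|X|$ almost everywhere
on $X$, and the optimal plan $m_g/\cA(g)$ has uniform marginals. It is
therefore equal to $\gamma^*$. Conversely, the Jacobian equation of
McCann~\cite[Theorem~4.4]{McC} gives $\det D^2g^*=|Y|/|X|$ almost
everywhere on $X$, so that $\cA(g^*)=\sqrt{|X|\,|Y|}$. We conclude by
Theorem~\ref{th-weyl}.
\end{proof}

\subsection{The Hopf-Lax Operator of a Riemannian Manifold}
Let $X=Y=\hat X=\hat Y$ be a smooth, compact and connected Riemannian
manifold without boundary, and let $\bar b=-d^2/2$. Assumption (A1) is the
uniform semiconcavity of the squared distance~\cite[Section~3]{CMS}.
Assumption (A2) holds because $y=\exp_x(\nabla_x\bar b(x,y))$ wherever the
gradient exists. The function $d^2$ is smooth outside the cut locus. If
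$x$ lies in the cut locus of $y$, the second difference quotients of
$d(\cdot,y)^2$ at $x$ are not bounded below~\cite[Proposition~2.5]{CMS}.
This gives (A3).

The diagonal assignments with gap $\eps$ are the $\sqrt{2\eps}$-separated
subsets of $X$. The next theorem shows that no other assignment does
better asymptotically, however the curvature may focus or spread the
geodesics.

\begin{theorem}\label{th-riem}
We have $\rk_\eps B\sim\kappa_n\vol(X)\,(2\eps)^{-n/2}$. The empirical
measures of assignments with gap $\eps$ and size $(1-o(1))\rk_\eps B$
converge to the normalised volume on the diagonal of $X\times X$.
\end{theorem}
\begin{proof}
If $g$ is constant, then $T_g=\id$ and $M_g$ is the Riemannian metric. By
Theorem~\ref{th-weyl}, it is enough to show that $\cA(g)\leq\vol(X)$ for
all $g\in\sI$, with equality only for constants.

At an Alexandrov point $x$ of $g$, the curve
$F_t(x)=\exp_x(t\nabla g(x))$, $0\leq t\leq1$, is the minimising geodesic
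from $x$ to $y=T_g(x)$, and $y$ is not a cut point of $x$. In a parallel
orthonormal frame, let $J(t)$ be the matrix solution of the Jacobi
equation $J''+\mathsf RJ=0$ with $J(0)=I$ and $J'(0)=H$, where $H$ is the
Riemannian Hessian of $g$ at $x$. The differential of $F_t$ at $x$, along
the set of Alexandrov points, is $J(t)$.

For $0<t<1$, the map $F_t$ is injective, by the usual non-crossing
argument. Indeed, suppose that $F_t(x)=F_t(x')$, and let $y'=T_g(x')$,
$\ell=d(x,y)$, $\ell'=d(x',y')$. The optimality of $y$ and $y'$ and the
triangle inequality give
\begin{align*}
\ell^2+\ell'^2&\leq d(x,y')^2+d(x',y)^2
\leq(t\ell+(1-t)\ell')^2+(t\ell'+(1-t)\ell)^2\\
&=\ell^2+\ell'^2-2t(1-t)(\ell-\ell')^2\;.
\end{align*}
So $\ell=\ell'$, and the broken path from $x$ to $y'$ is minimising. The
two geodesics thus have the same velocity at their common point, and
$x=x'$. By the area formula,
\begin{equation}\label{e-area}
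\int_X|\det J(t)|\,d\!\vol\leq\vol(X)\qquad\text{for }0<t<1\;.
\end{equation}

We claim that, if $M_g(x)$ is positive definite, then $J(t)$ is invertible
on $[0,1]$ and
\begin{equation}\label{e-green}
M_g(x)^{-1}=G:=\int_0^1\bigl(J(t)^{\mathsf T}J(t)\bigr)^{-1}dt\;.
\end{equation}
To see this, consider the quadratic form
\[
\mathcal Q(W)=\ip{HW(0)}{W(0)}+\int_0^1\bigl(|W'|^2-\ip{\mathsf RW}W\bigr)\,dt
\]
on the piecewise smooth vector fields with $W(1)=0$. There is no conjugate
point on the geodesic. So among the fields with $W(0)=v$, the form
$\mathcal Q$ has a unique minimiser, which is the Jacobi field $W_v$. By
the second variation formula, the Hessian of $d(\cdot,y)^2/2$ at $x$ sends
$v$ to $-W_v'(0)$. Hence
\[
M_g(x)v=Hv-W_v'(0)\;,\qquad\mathcal Q(W_v)=\ip{M_g(x)v}v\;,
\]
and $\mathcal Q$ is positive definite.

If $J(\tau)v=0$ for some $0<\tau\leq1$, the field equal to $Jv$ on
$[0,\tau]$ and to $0$ afterwards satisfies $\mathcal Q=0$, so that $v=0$.
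Thus $J$ is invertible. Since $J^{\mathsf T}J'$ is symmetric, the
classical reduction of order for Jacobi fields (see for
instance~\cite{Gre}) gives
\[
W_v(t)=J(t)\Bigl(\int_t^1(J^{\mathsf T}J)^{-1}d\tau\Bigr)G^{-1}v\;.
\]
So $W_v'(0)=Hv-G^{-1}v$, which proves~\eqref{e-green}.

By the concavity of $\log\det$, we have
$\log\det G\geq-2\int_0^1\log\det J\,dt$. By the convexity of the
exponential, it follows that
\begin{equation}\label{e-jensen}
\sqrt{\det M_g(x)}\leq\int_0^1|\det J(t)|\,dt\;.
\end{equation}
This inequality also holds, strictly, when $M_g(x)$ is singular. We
integrate over $X$ and use~\eqref{e-area}, and we obtain
$\cA(g)\leq\vol(X)$.

If $\cA(g)=\vol(X)$, then~\eqref{e-jensen} is an equality almost
everywhere. Since $\log\det$ is strictly concave, $J^{\mathsf T}J$ is then
constant in $t$, and differentiating at $t=0$ gives $H=0$. As $g$ is
semiconvex, its distributional Laplacian is the sum of
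$\operatorname{tr}H\,d\!\vol$ and of a nonnegative singular measure. It is
therefore nonnegative, and its integral over $X$ vanishes. So $g$ is
harmonic, hence constant.
\end{proof}

\begin{remark}
The Hopf-Lax operator at time $t$ has kernel $-d^2/(2t)$. By scaling, its
$\eps$-rank is asymptotic to $\kappa_n\vol(X)(2t\eps)^{-n/2}$ as
$\eps\to0$. This is the number of values of the solution of
$\partial_tu=|\nabla u|^2/2$ at time $t$ that can be controlled
independently by the initial condition, each over an interval of length
$\eps$.
\end{remark}

\begin{thebibliography}{CKMRV17}

\bibitem[AA99]{AA}
G.~Alberti and L.~Ambrosio, \emph{A geometrical approach to monotone
functions in $\R^n$}, Math. Z. \textbf{230} (1999), 259--316.

\bibitem[AGK05]{AGK05}
M.~Akian, S.~Gaubert, and V.~Kolokoltsov, \emph{Set coverings and
invertibility of functional Galois connections}, Contemp. Math.
\textbf{377} (2005), 19--51.

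\bibitem[AGK09]{AGK09}
M.~Akian, S.~Gaubert, and V.~Kolokoltsov, \emph{The optimal assignment
problem for a countable state space}, Contemp. Math. \textbf{495} (2009),
39--60, arXiv:0812.4866.

\bibitem[AGQS21]{AGQS}
M.~Akian, S.~Gaubert, Y.~Qi, and O.~Saadi, \emph{Tropical linear
regression and mean payoff games: or, how to measure the distance to
equilibria}, 2021, arXiv:2106.01930.

\bibitem[BH85]{BH}
P.~Butkovi\v{c} and F.~Hevery, \emph{A condition for the strong regularity
of matrices in the minimax algebra}, Discrete Appl. Math. \textbf{11}
(1985), 209--222.

\bibitem[Bre91]{Bre}
Y.~Brenier, \emph{Polar factorization and monotone rearrangement of
vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991),
375--417.

\bibitem[Bro76]{Bro}
E.~M. Bronshtein, \emph{$\eps$-entropy of convex sets and functions},
Siberian Math. J. \textbf{17} (1976), 393--398.

\bibitem[CKMRV17]{CKMRV}
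H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska, \emph{The
sphere packing problem in dimension 24}, Ann. of Math. \textbf{185}
(2017), 1017--1033.

\bibitem[CMS01]{CMS}
D.~Cordero-Erausquin, R.~J. McCann, and M.~Schmuckenschl\"ager, \emph{A
Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb},
Invent. Math. \textbf{146} (2001), 219--257.

\bibitem[DSS05]{DSS}
M.~Develin, F.~Santos, and B.~Sturmfels, \emph{On the rank of a tropical
matrix}, Combinatorial and Computational Geometry, MSRI Publ., vol.~52,
2005, pp.~213--242.

\bibitem[Fed69]{Fed}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[GMQ11]{GMQ}
S.~Gaubert, W.~McEneaney, and Z.~Qu, \emph{Curse of dimensionality
reduction in max-plus based approximation methods: theoretical estimates
and improved pruning algorithms}, Proc. 50th IEEE Conference on Decision
and Control, 2011, arXiv:1109.5241.

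\bibitem[Gre58]{Gre}
L.~W. Green, \emph{A theorem of E.~Hopf}, Michigan Math. J. \textbf{5}
(1958), 31--34.

\bibitem[Gru93]{Gru}
P.~M. Gruber, \emph{Asymptotic estimates for best and stepwise
approximation of convex bodies~I}, Forum Math. \textbf{5} (1993),
281--297.

\bibitem[Hal05]{Hal}
T.~C. Hales, \emph{A proof of the Kepler conjecture}, Ann. of Math.
\textbf{162} (2005), 1065--1185.

\bibitem[KM10]{KM}
Y.-H. Kim and R.~J. McCann, \emph{Continuity, curvature, and the general
covariance of optimal transportation}, J. Eur. Math. Soc. \textbf{12}
(2010), 1009--1040.

\bibitem[KMW10]{KMW}
Y.-H. Kim, R.~J. McCann, and M.~Warren, \emph{Pseudo-Riemannian geometry
calibrates optimal transportation}, Math. Res. Lett. \textbf{17} (2010),
1183--1197.

\bibitem[McC97]{McC}
R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv.
Math. \textbf{128} (1997), 153--179.

\bibitem[Min62]{Min}
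G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke
Math. J. \textbf{29} (1962), 341--346.

\bibitem[MPW12]{MPW}
R.~J. McCann, B.~Pass, and M.~Warren, \emph{Rectifiability of optimal
transportation plans}, Canad. J. Math. \textbf{64} (2012), 924--934.

\bibitem[Sch81]{Sch}
R.~Schneider, \emph{Zur optimalen Approximation konvexer Hyperfl\"achen
durch Polyeder}, Math. Ann. \textbf{256} (1981), 289--301.

\bibitem[Ser07]{Ser}
S.~Sergeev, \emph{Max-plus definite matrix closures and their
eigenspaces}, Linear Algebra Appl. \textbf{421} (2007), 182--201.

\bibitem[Tru14]{Tru}
N.~S. Trudinger, \emph{On the local theory of prescribed Jacobian
equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1663--1681.

\bibitem[Via17]{Via}
M.~Viazovska, \emph{The sphere packing problem in dimension 8}, Ann. of
Math. \textbf{185} (2017), 991--1015.

\bibitem[Vil09]{Vil}
C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

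\bibitem[Vor67]{Vor}
N.~N. Vorobyev, \emph{Extremal algebra of positive matrices}, Elektron.
Informationsverarbeitung und Kybernetik \textbf{3} (1967), 39--71.

\bibitem[Zim76]{Zim}
K.~Zimmermann, \emph{Extrem\'aln\'\i\ algebra}, Ekonomick\'y \'ustav
\v{C}SAV, Praha, 1976.

\end{thebibliography}
\end{document}
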